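# Lens Space Trace Formulas for Deformed W-Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nieri recently found that the trace of two $\varepsilon$-Virasoro screening currents is a ratio of double sine functions, the building block of gauge theories on $\mathbb S^3$. We extend this to an identity for complete partition functions on all lens spaces. For every good or ugly unitary quiver without self-loops, we prove that a twisted trace of screening charges converges to the partition function on $L(r,c)$, sum over flat connections included, times an explicit product of quantum factorials. The trace is a limit of convergent Fock space traces and needs no contour prescription. We also show that the integrated correlators of the $\varepsilon$-deformed algebras are themselves traces, of currents with rational OPE. This supplies a lower layer of the hierarchy of deformed W-algebras, whose existence Nieri left as an open question.

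## 1 Introduction

This letter concerns traces in the quiver $\mathrm W_{\varepsilon_1,\varepsilon_2}$ algebras of [2]. They are the additive members of a family which also contains the trigonometric [3] and elliptic [4, 5] quiver W-algebras. Vacuum correlators of their screening currents are the integrands of 2d, 3d and 4d gauge theory partition functions respectively. Replacing the vacuum expectation value by a trace is expected to add one dimension.

For the step from 2d to 3d, the best result known to us is due to Nieri [1]. For two screening currents of the $A_1$ algebra at separation $z$, and with $\varepsilon_+=\varepsilon_1+\varepsilon_2$, he obtained
$$
\operatorname{Tr}\big(e^{-\tau\mathbf L(0)}\mathbf S(X)\mathbf S(X')\big)\simeq
\frac{S_2(z|\varepsilon_1,\tau)\,S_2(z+\varepsilon_+|\varepsilon_1,\tau)}{S_2(z+\varepsilon_1|\varepsilon_1,\tau)\,S_2(z-\varepsilon_2|\varepsilon_1,\tau)} .\tag{1.1}
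$$
The formula holds up to zero modes, and up to an exponential whose sign depends on how a contour avoids the origin of mode space. The double sine functions point to the three-sphere and to the modular double of [6].

Three questions remain. First, (1.1) is not symmetric under $z\to-z$, so it is not literally a one-loop determinant, and the value of the trace of the screening *charges* is not determined in [1]. Second, it is unclear whether a trace can reach any compact space other than $\mathbb S^3$. Third, [1, Section 4] asks whether the $\varepsilon$-deformed observables are in turn traces in a simpler algebra.

### Main results

Let $L(r,c)$ be the quotient of $\mathbb S^3$ by $(z_1,z_2)\mapsto(\omega z_1,\omega^cz_2)$, where $\omega=e^{2\pi i/r}$ and $\gcd(r,c)=1$. We let the currents carry a $\mathbb Z_r$ label, which is absent for $r=1$, and twist the trace by $c$ units of it. For screening charges $\mathbf J_a$ and a framing current $\mathbf S^*$, we prove
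$$
\operatorname{Tr}\Big(\text{twist}\cdot e^{-\tau \mathbf L(0)}\prod_a\mathbf J_a^{N_a}\;\mathbf S^*\Big)
=\prod_a[N_a]!\;\times\;\text{partition function of the }\textstyle\prod_a \mathrm U(N_a)\text{ quiver on }L(r,c).
$$
The trace is normalized explicitly in (2.8), and
$$
[N]!=\prod_{k=1}^N\frac{\sin k\theta}{\sin\theta},\qquad \theta=-\frac{\pi\varepsilon_2}{r\varepsilon_1}.\tag{1.2}
$$
This is Theorem 2. Among quivers without self-loops, it covers exactly those whose matrix integral converges absolutely. It rests on Theorem 1, which gives all multi-point traces of currents and contains (1.1) with the sign ambiguity removed.

Theorem 3 addresses the third question. The unintegrated $\varepsilon$-Virasoro two-point function generically cannot be a trace. After symmetrization, however, all screening correlators are traces of currents with rational OPE, and so are the integrated correlators.

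### Motivations and links to earlier work

1. The modular double of [6] is built by gluing two $q$-Virasoro algebras. It covers $\mathbb S^3$, $\mathbb S^2\times\mathbb S^1$ and the lens spaces with $c\equiv-1$ in our notation. Here the two factors come out of one trace, for any $c$. The one-loop determinants on general lens spaces are known [7, 8, 9], and we take them as the definition of the gauge theory side.

2. The oscillator trace is the formula of Clavelli and Shapiro [10]. For continuous bosons see [11, 12]. Regularizing by discrete modes goes back to Lukyanov [11], and it is used in [1, Appendix B] to check (1.1) pointwise. The extension of Wick's theorem from one node to a quiver is routine and is anticipated in [1].

3. Our regulator approaches a root of unity. Such limits of $q$-Virasoro were studied, in a different scaling, in [13]. The appearance of $\mathbb S^3/\mathbb Z_r$ near roots of unity is known for the 4d index [14]. To pass to the limit under the integral we follow the strategy of Rains [15], see also [16]. The quantum factorials come from a Hall–Littlewood symmetrization [17], much as they come from contour ordering in Coulomb gas integrals.

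4. The rational currents of Section 4 are an additive quiver version of Jing's Hall–Littlewood vertex operators [18]. Traces in the Yangian double are known to produce integrals of Gamma functions [19], and a relation between deformed W-algebra blocks and qKZ solutions is the subject of [20]. What we add is the exact identity with the $\mathrm W_{\varepsilon_1,\varepsilon_2}$ correlators.

Section 2 defines the currents, the trace and the matrix model. Section 3 proves the lens space formulas, and Section 4 treats the rational layer. Section 5 discusses the scope of the results. Appendix A collects the special functions, and Appendix B evaluates the Fock space trace.

## 2 Review and conventions

### Quivers and parameters

We take a finite quiver with ordered nodes $1<2<\dots<*$ and no arrow from a node to itself. Multiple edges and cycles of the underlying graph are allowed. We orient each arrow towards its larger endpoint. The nodes have ranks $N_a\ge1$, and the framing node $*$ has $N_*=1$.

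The gauge theory has the field content of a 3d $\mathcal N=4$ quiver with group $\prod_{a\ne*}\mathrm U(N_a)$. There is one hypermultiplet for each arrow, and arrows ending at $*$ give fundamentals.

For integers $0\le v_a\le N_a$ with $v_*=0$, set
$$
D(v)=\sum_{e:a\to b}\big[v_a(N_b-v_b)+v_b(N_a-v_a)\big]-2\sum_av_a(N_a-v_a).\tag{2.1}
$$
This is twice the dimension of the monopole operator with flux $(1^{v_a},0^{N_a-v_a})$. We call the quiver *admissible* if $D(v)>0$ for all $v\neq0$. By (3.9) below, this is the good-or-ugly condition of [21]. For $\mathrm U(N)$ with $N_f$ flavours it reads $N_f\geq 2N-1$.

Positions and parameters take values in the group $\mathbb C\times\mathbb Z_r$. We write $\hat z=(z,\ell)$ and identify a complex number $z$ with $(z,0)$. We set
$$
\hat\varepsilon_1=(\varepsilon_1,1),\qquad \hat\tau=(\tau,c),\qquad g=-\varepsilon_2,\qquad \hat\varepsilon_+=\hat\varepsilon_1-g,\qquad \hat Q=\hat\varepsilon_1+\hat\tau,\qquad Q=\varepsilon_1+\tau .
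$$
Each arrow has a mass $\hat m_e$, whose $\mathbb Z_r$ component is arbitrary. Unless stated otherwise we assume
$$
\tau>0,\qquad 0<g\le\varepsilon_1,\qquad 0<\operatorname{Re}m_e<Q-g .\tag{2.2}
$$

### The $\varepsilon$-deformed screening currents

For a character $\chi$ of $\mathbb C\times\mathbb Z_r$, define
$$
K_{ab}[\chi]=\frac{1-\chi(g)}{1-\chi(\hat\varepsilon_1)}\Big[\big(1+\chi(\hat\varepsilon_+)\big)\delta_{ab}-\sum_{e:a\to b}\chi(\hat m_e)-\sum_{e:b\to a}\chi(\hat\varepsilon_+-\hat m_e)\Big].\tag{2.3}
$$
One checks that $K_{ba}[\chi^{-1}]=K_{ab}[\chi]$. Reversing an arrow amounts to $\hat m_e\to\hat\varepsilon_+-\hat m_e$, so our choice of orientation is only a convention.

With $\chi_{k,j}(\hat z)=\omega^{j\ell}e^{-kz}$ for $k\in\mathbb R$ and $j\in\mathbb Z_r$, the currents are
$$
\mathbf S^a(\hat X)=\;:\!\exp\sum_{j}\int dk\,\mathbf s^a_j(k)\chi_{k,j}(\hat X)\!:\,,\qquad
[\mathbf s^a_j(k),\mathbf s^b_{j'}(k')]=-\frac{K_{ab}[\chi_{k,j}]}{rk}\,\delta_{j+j',0}\,\delta(k+k').\tag{2.4}
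$$
For $r=1$ and one node, this is the current of [1], with $\mathbf s(k)=\mathbf a(k)/(2\sinh(\varepsilon_1k/2))$. Its zero mode is central, and we include it in the screening charges below. For $r>1$, (2.4) is a $\mathbb Z_r$-orbifold version of the same algebra.

The trace is weighted by the operator that translates all currents by $-\hat\tau$. This is $e^{-\tau\mathbf L(0)}$ combined with a shift of the label $\ell$.

### The regularized trace

To define the trace, we keep only the modes $(k,j)=(n\hbar,\,n\bmod r)$ with $n\in\mathbb Z\setminus\{0\}$, and then let $\hbar\to0^+$. These modes correspond to the powers of the character $\chi_\hbar(\hat z)=\omega^\ell e^{-\hbar z}$. With $x=\chi_\hbar(\hat X)^{-1}$, the regularized currents are
$$
\mathbf S^a(\hat X)=\;:\!\exp\sum_{n\ne0}\mathbf s^a_nx^{-n}\!:\,,\qquad
[\mathbf s^a_n,\mathbf s^b_{n'}]=-\frac1nK_{ab}[\chi_\hbar^n]\,\delta_{n+n',0}.\tag{2.5}
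$$
They are the oscillator parts of the ordinary trigonometric screening currents [2, 3], with $\mathfrak q=\omega e^{-\hbar\varepsilon_1}$ and $\mathfrak t=e^{-\hbar g}$.

The Fock space consists of the polynomials in the $\mathbf s^a_{-n}$ with $n>0$, and $\mathbf L_0$ gives $\mathbf s^a_{-n}$ degree $n$. We put
$$
\langle\!\langle\mathbf O\rangle\!\rangle_\hbar=\frac{\operatorname{Tr}\big(\mathfrak q'^{\,\mathbf L_0}\mathbf O\big)}{\operatorname{Tr}\mathfrak q'^{\,\mathbf L_0}},\qquad \mathfrak q'=\chi_\hbar(\hat\tau)=\omega^ce^{-\hbar\tau}.\tag{2.6}
$$

We insert $M=\sum_aN_a$ currents, in the order of their nodes $a_1\le\dots\le a_M=*$. Their positions are $\hat X_i=(\sigma_i+iy_i,\ell_i)$, with $\hat X_M=0$. We write $\hat X_{a1},\dots,\hat X_{aN_a}$ for the positions belonging to node $a$. The real parts are radially ordered and small:
$$
\tau>\sigma_1>\dots>\sigma_M=0,\qquad \sigma_1+\operatorname{Re}m_e<Q-g\quad\text{for all }e.\tag{2.7}
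$$
Under these conditions the trace converges absolutely (Appendix B). We normalize it by
$$
\mathcal N_\hbar=e^{\kappa d/\hbar}\prod_{i=1}^M\langle\!\langle\mathbf S^{a_i}\rangle\!\rangle_\hbar,\qquad
\kappa=\frac{\pi^2A}{3r^2},\qquad A=\frac{g}{\varepsilon_1\tau},\qquad
d=\sum_{e:a\to b}N_aN_b-\sum_aN_a(N_a-1).\tag{2.8}
$$
This number does not depend on positions or masses.

Finally, fix $\zeta_a\in\mathbb R$ and $\nu_a\in\mathbb Z_r$. Choose integers $n_a=n_a(\hbar)$ with $n_a\equiv\nu_a\pmod r$ and $\hbar n_a\to\zeta_a$. The screening charges are
$$
\mathbf J_a=\oint\frac{dx}{i\hbar x}\,x^{n_a}\,\mathbf S^a .\tag{2.9}
$$
In a product of charges, the $i$-th contour is the circle $|x|=e^{\hbar\sigma_i}$.

### The lens space matrix model

On $L(r,c)$ with squashing $\varepsilon_1/\tau$, a chiral multiplet with complex mass $z$ and holonomy $\ell$ contributes $\mathcal S(\hat z)^{-1}$. The function $\mathcal S$ is the product of $r$ double sines defined in (A.3). A root $\alpha$ of the gauge group contributes $\mathcal S(\alpha(\hat X))$.

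The adjoint chirals have mass $g$. The two chirals of a hypermultiplet have masses $\hat m_e$ and $\hat Q-g-\hat m_e$. Since $\mathcal S(\hat z)\mathcal S(\hat Q-\hat z)=1$, all these factors combine into the single function
$$
R(\hat z)=\frac{\mathcal S(\hat z+g)}{\mathcal S(\hat z)} .
$$
The one-loop determinant is
$$
I(\hat X)=\prod_a\prod_{i\ne j}R(\hat X_{ai}-\hat X_{aj})^{-1}\prod_{e:a\to b}\prod_{i,j}R(\hat X_{ai}-\hat X_{bj}+\hat m_e),\tag{2.10}
$$
and the partition function is
$$
Z_{L(r,c)}=\frac1{\prod_aN_a!}\sum_{\ell\in\mathbb Z_r^{M-1}}\int_{\mathbb R^{M-1}}dy\;\prod_{a\neq *}\prod_ie^{i\zeta_ay_{ai}}\omega^{-\nu_a\ell_{ai}}\;I(\hat X)\Big|_{\hat X_{ai}=(iy_{ai},\,\ell_{ai})}.\tag{2.11}
$$
Thus $\zeta_a$ and $\nu_a$ are the continuous and discrete Fayet–Iliopoulos parameters. We omit the constant contributions of the Cartan components and of the measure.

Let $c\bar c\equiv1\pmod r$. The holonomy variables of the two core circles of $L(r,c)$ are the characters
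$$
w(\hat z)=\omega^{-\bar c\ell}e^{2\pi iz/(r\tau)},\qquad \tilde w(\hat z)=\omega^{-\ell}e^{2\pi iz/(r\varepsilon_1)},\tag{2.12}
$$
which satisfy $w(\hat\tau)=\tilde w(\hat\varepsilon_1)=1$. We set
$$
q=w(\hat\varepsilon_1),\qquad t=w(g),\qquad \tilde q=\tilde w(\hat\tau),\qquad \tilde t=\tilde w(g).
$$
We take $\tilde t^{1/2}=e^{i\theta}$, with $\theta=\pi g/(r\varepsilon_1)$ as in (1.2).

## 3 Lens space partition functions as $\mathrm W_{\varepsilon_1,\varepsilon_2}$ torus correlators

### The trace of the screening currents

For $0<\operatorname{Re}z<Q-g$, define the convergent series
$$
\log R_\hbar(\hat z)=\sum_{n\ne0}\frac{(1-\mathfrak t^n)\,\chi_\hbar(\hat z)^n}{n(1-\mathfrak q^n)(1-\mathfrak q'^n)} .\tag{3.1}
$$
We insert (2.3) into the trace formula (B.3). For $i<j$ only arrows $a_i\to a_j$ occur, so
$$
\frac{\langle\!\langle\prod_i\mathbf S^{a_i}(\hat X_i)\rangle\!\rangle_\hbar}{\prod_i\langle\!\langle\mathbf S^{a_i}\rangle\!\rangle_\hbar}
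=\frac{\prod_{e:a\to b}\prod_{i,j}R_\hbar(\hat X_{ai}-\hat X_{bj}+\hat m_e)}{\prod_a\prod_{i<j}R_\hbar(\hat X_{ai}-\hat X_{aj})\,R_\hbar(\hat X_{ai}-\hat X_{aj}+\hat\varepsilon_+)} .\tag{3.2}
$$
By (2.2) and (2.7), every argument lies in the strip where (3.1) converges. The number of factors in the numerator minus the number in the denominator is $d$.

We need the limit of $R_\hbar$, together with a bound that holds on the whole integration circle. Let $\vartheta(\xi)=\{\xi\}(1-\{\xi\})$, where $\{\xi\}$ is the fractional part.

**Lemma 1.** *Fix $0<\sigma<Q-g$ and let $\hat z=(\sigma+iy,\ell)$.*

*(a) There is a constant $C$ such that, for all $y\in\mathbb R$, $\ell\in\mathbb Z_r$ and $0<\hbar\le1$,*
$$
\Big|\log R_\hbar(\hat z)-\frac\kappa\hbar+\frac{6\kappa}{\hbar}\,\vartheta\Big(\frac{r\hbar y}{2\pi}\Big)\Big|\le C .
$$

*(b) For fixed $\hat z$, we have $e^{-\kappa/\hbar}R_\hbar(\hat z)\to R(\hat z)$ as $\hbar\to0$.*

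*Proof.* For $j\in\mathbb Z_r$ put
$$
\varphi_j(k)=\frac{e^{-k\sigma}(1-e^{-kg})}{k(1-\omega^je^{-k\varepsilon_1})(1-\omega^{cj}e^{-k\tau})},
\qquad\text{so that}\qquad
\log R_\hbar(\hat z)=\hbar\sum_{n\ne0}\varphi_n(n\hbar)\,\omega^{n\ell}e^{-in\hbar y}.
$$
Each $\varphi_j$ decays exponentially as $k\to\pm\infty$. For $j\neq0$ it is smooth on $\mathbb R$, because $\omega^j\ne1$ and $\omega^{cj}\neq1$. For $j=0$ we have
$$
\varphi_0(k)=\frac A{k^2}+\frac Bk+O(1),\qquad B=A\Big(\frac{Q-g}2-\sigma\Big).
$$
Set $\psi_0=\varphi_0-A/k^2-Be^{-|k|}/k$, and $\psi_j=\varphi_j$ for $j\ne0$. Each $\psi_j$ is continuous for $k\neq0$ and is bounded by a multiple of $(1+k^2)^{-1}$.

The two subtracted terms occur only for $n=rp$ with $p\in\mathbb Z\setminus\{0\}$. We sum them using $\sum_{p\ne0}e^{2\pi ip\xi}/p^2=2\pi^2\big(\tfrac16-\vartheta(\xi)\big)$ and the series for the logarithm. This gives
$$
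\log R_\hbar(\hat z)=\frac\kappa\hbar-\frac{6\kappa}\hbar\vartheta\Big(\frac{r\hbar y}{2\pi}\Big)-\frac{2iB}{r}\arg\big(1-e^{-r\hbar(1+iy)}\big)+\hbar\sum_{n\ne0}\psi_n(n\hbar)\,\omega^{n\ell}e^{-in\hbar y}.\tag{3.3}
$$
The last two terms are bounded uniformly in $y$, $\ell$ and $\hbar$. This proves (a).

For fixed $y$, the last term consists of $r$ Riemann sums of mesh $r\hbar$. Hence
$$
\log R_\hbar(\hat z)-\frac\kappa\hbar\;\longrightarrow\;\frac1r\Big[-\pi A|y|-2iB\arctan y+\sum_j\omega^{j\ell}\int_{\mathbb R}\psi_j(k)e^{-iky}dk\Big].
$$
The first two terms are the finite parts of $\int Ak^{-2}e^{-iky}dk$ and $\int Bk^{-1}e^{-|k|-iky}dk$. The limit is therefore
$$
\frac1r\sum_j\omega^{j\ell}\;\mathrm{f.p.}\!\int_{\mathbb R}\varphi_j(k)e^{-iky}dk ,
$$
which equals $\log R(\hat z)$ by (A.4). ∎

**Theorem 1.** *Assume (2.2) and (2.7), and write $\tilde w_{ai}=\tilde w(\hat X_{ai})$. Then*
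$$
\lim_{\hbar\to0}\mathcal N_\hbar^{-1}\Big\langle\!\!\Big\langle\prod_{i=1}^M\mathbf S^{a_i}(\hat X_i)\Big\rangle\!\!\Big\rangle_\hbar=I(\hat X)\,H(\hat X),\qquad
H=\prod_a\prod_{i<j}\tilde t^{-1/2}\,\frac{\tilde w_{ai}-\tilde t\,\tilde w_{aj}}{\tilde w_{ai}-\tilde w_{aj}} .\tag{3.4}
$$

*Proof.* By Lemma 1(b), the limit is the right-hand side of (3.2) with $R$ in place of $R_\hbar$. The reflection formula (A.5) gives $R(\hat z+\hat\varepsilon_+)=R(\hat\tau-\hat z)$. The shift formula (A.6) then gives
$$
\frac1{R(\hat z)R(\hat z+\hat\varepsilon_+)}=\frac1{R(\hat z)R(\hat\tau-\hat z)}=\frac1{R(\hat z)R(-\hat z)}\cdot\tilde t^{-1/2}\,\frac{\tilde w(\hat z)-\tilde t}{\tilde w(\hat z)-1}.\tag{3.5}
$$
Apply this to $\hat z=\hat X_{ai}-\hat X_{aj}$ for all $i<j$, and compare with (2.10). ∎

For $r=1$, the left-hand side of (3.5) is exactly the ratio (1.1). That ratio thus differs from the $\mathbb S^3$ determinant by the non-constant factor
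$$
\frac{\sin\big(\pi(z+\varepsilon_2)/\varepsilon_1\big)}{\sin(\pi z/\varepsilon_1)} .
$$

The exponential in [1, (3.1)] is half the residue at $k=0$, picked up by passing on one side of the origin. It is absent from the trace, because the modes $k$ and $-k$ enter together and their simple poles cancel. The remaining divergence, $A/k^2$, does not depend on the positions. For the same reason, cutting out $|k|<\delta$ from the continuous modes also leads to (3.4), after division by a constant.

### The trace of the screening charges

**Theorem 2.** *Assume (2.2) and let the quiver be admissible. Then, for all coprime $r\geq 1$ and $c$,*
$$
\lim_{\hbar\to0}\mathcal N_\hbar^{-1}\Big\langle\!\!\Big\langle\prod_{a\ne*}\mathbf J_a^{N_a}\;\mathbf S^*(0)\Big\rangle\!\!\Big\rangle_\hbar=\prod_{a\ne*}[N_a]!\;\cdot Z_{L(r,c)} ,\tag{3.6}
$$
*and the integral (2.11) converges absolutely. If the quiver is not admissible, (2.11) does not converge absolutely.*

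The circles in (2.9) have length $2\pi/\hbar$ in the variable $y$, so the pointwise limit of Theorem 1 is not enough. We need an inequality of the kind used in [15]. We obtain it from the standard decomposition of a metric into cuts [22].

**Lemma 2.** *For an admissible quiver and $\xi_{ai}\in\mathbb R/\mathbb Z$ with $\xi_{*1}=0$,*
$$
W(\xi):=\sum_{e:a\to b}\sum_{i,j}\vartheta(\xi_{ai}-\xi_{bj})-2\sum_a\sum_{i<j}\vartheta(\xi_{ai}-\xi_{aj})\;\ge\;\max_{a,i}\vartheta(\xi_{ai}).\tag{3.7}
$$

*Proof.* Cut the circle $\mathbb R/\mathbb Z$ at two independent uniform random points. Two given points $\xi,\xi'$ fall in different arcs with probability $2\vartheta(\xi-\xi')$.

Let $v_a$ be the number of points $\xi_{ai}$ in the arc that does not contain $0$. Counting separated pairs gives $2W(\xi)=\mathbb E\,D(v)$. Now $D(0)=0$, and $D(v)\ge1$ for $v\neq0$. Hence $2W(\xi)\ge\mathbb P(v\ne0)\ge2\vartheta(\xi_{ai})$ for every $a$ and $i$. ∎

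*Proof of Theorem 2.*

*Step 1: the holonomies.* We split each circle into $r$ arcs,
$$
x=\omega^{-\ell}e^{\hbar(\sigma+iy)},\qquad \ell\in\mathbb Z_r,\qquad |y|\le\frac{\pi}{r\hbar}.
$$
Then
$$
\oint\frac{dx}{i\hbar x}\,x^{n_a}=\sum_{\ell\in\mathbb Z_r}\int_{|y|\le\pi/(r\hbar)}dy\;\omega^{-\nu_a\ell}e^{\hbar n_aX}.\tag{3.8}
$$
The weight is uniformly bounded and tends to $\omega^{-\nu_a\ell}e^{\zeta_aX}$.

*Step 2: the limit.* Put $\xi_i=r\hbar y_i/(2\pi)\in[-\frac12,\frac12]$ and apply Lemma 1(a) to each factor of (3.2). The function $\vartheta$ is Lipschitz, so the shifts by $\operatorname{Im}m_e$ only change the constant. By Lemma 2, and since $\vartheta(\xi)\ge|\xi|/2$ on $[-\frac12,\frac12]$,
$$
\Big|\mathcal N_\hbar^{-1}\Big\langle\!\!\Big\langle\prod_i\mathbf S^{a_i}(\hat X_i)\Big\rangle\!\!\Big\rangle_\hbar\Big|\le C'e^{-6\kappa W(\xi)/\hbar}\le C'\exp\Big(-\frac{\pi A}{2r}\max_i|y_i|\Big).
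$$
This bound is integrable and independent of $\hbar$. By dominated convergence and Theorem 1, the left-hand side of (3.6) is the sum and integral of $I H\prod_{a,i} e^{\zeta_aX_{ai}}\omega^{-\nu_a\ell_{ai}}$ over the lines $\operatorname{Re}X_i=\sigma_i$.

*Step 3: moving the contours.* We replace $\sigma_i$ by $\lambda\sigma_i$ and let $\lambda$ decrease from $1$ to $0$. No singularity is met. Indeed, the arguments of the arrow factors stay in the strip $0<\operatorname{Re}z<Q-g$, where $R$ is holomorphic. The node factor (3.5) equals
$$
\frac{\mathcal S(\hat z)\,\mathcal S(\hat\tau-\hat z)}{\mathcal S(\hat z+g)\,\mathcal S(\hat\tau-\hat z+g)},
$$
which is holomorphic for $-g<\operatorname{Re}z<\tau+g$ by Appendix A.

To control infinity, put $\xi=\delta y$ in (3.7), divide by $\delta$ and let $\delta\to0^+$. This gives
$$
W_\infty(y):=\sum_{e:a\to b}\sum_{i,j}|y_{ai}-y_{bj}|-2\sum_a\sum_{i<j}|y_{ai}-y_{aj}|\ge\max_i|y_i| .\tag{3.9}
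$$
By (A.7), the integrand is $O(e^{-\pi AW_\infty(y)/r})$, uniformly in $\lambda$. Cauchy's theorem therefore moves all contours to the imaginary axis. The same bound holds there for $I$ alone, so (2.11) converges absolutely.

*Step 4: symmetrization.* The domain, the weights and $I$ are now invariant under permutations of the $\hat X_{ai}$ within each node. We may therefore replace $H$ by its average over these permutations. We use the identity [17, Chapter III, (1.4)]
$$
\sum_{\pi\in\mathfrak S_N}\prod_{i<j}\frac{u_{\pi(i)}-\tilde t\,u_{\pi(j)}}{u_{\pi(i)}-u_{\pi(j)}}=\prod_{k=1}^N\frac{1-\tilde t^k}{1-\tilde t}=\tilde t^{N(N-1)/4}\,[N]! .\tag{3.10}
$$
It shows that the average of $H$ is the constant $\prod_a[N_a]!/N_a!$. This proves (3.6).

*Step 5: the converse.* Suppose $D(v)\le0$ for some $v\ne0$. Take $y$ in a small closed box on which its coordinates are distinct, and add $\lambda>0$ to the first $v_a$ coordinates of each node. By (A.7), $|I|\ge C''e^{-\pi A\lambda D(v)/r}\ge C''>0$ for all large $\lambda$. These points fill a set of infinite measure, so (2.11) is not absolutely convergent. ∎

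The sum over flat connections was not put into the regularized trace. Each charge (2.9) is a single contour integral, and the holonomies label the $r$ arcs that contribute to it in the limit.

Whenever the factorials are non-zero, (3.6) says that the partition function is exactly the trace of the divided powers $\mathbf J_a^{N_a}/[N_a]!$. If instead $\theta=\pi/p$ for an integer $2\le p\le N_a$, the limit (3.6) vanishes.

### The modular double for a general gluing

The function $R$ continues analytically to $\operatorname{Re}\varepsilon_1,\operatorname{Re}\tau>0$. For non-real $\varepsilon_1/\tau$ it has the factorization known from [7, 8]. In our notation, and for large $\operatorname{Im}z$, this reads
$$
\log R(\hat z)=\frac{i\pi A}{r}\Big(z-\frac{Q-g}2\Big)+\sum_{n\ge1}\frac1n\Big[\frac{1-t^n}{1-q^n}\,w(\hat z)^n+\frac{1-\tilde t^n}{1-\tilde q^n}\,\tilde w(\hat z)^n\Big].\tag{3.11}
$$
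The three terms arise on closing the contour of (A.4) in the lower half-plane. They come from half of the pole at $k=0$, from the poles $k=-2\pi in/(r\tau)$, and from the poles $k=-2\pi in/(r\varepsilon_1)$.

The OPE function of the $q$-Virasoro screening current is
$$
\Phi(u;q,t)=\exp\Big[-\sum_{n\ge1}\frac{(1-t^n)(1+q^nt^{-n})}{n(1-q^n)}u^n\Big].
$$
Using $R(-\hat z)=R(\hat z+\hat Q-g)$ in (3.11), we find that the pair measure left after symmetrization is
$$
\frac1{R(\hat z)R(-\hat z)}=e^{-2\pi iAz/r}\;\Phi\big(w(\hat z);q,t\big)\,\Phi\big(\tilde w(\hat z);\tilde q,\tilde t\big).\tag{3.12}
$$
The two nomes are
$$
q=e^{2\pi i\epsilon},\qquad \tilde q=\exp\Big(-2\pi i\,\frac{c\epsilon+b}{r\epsilon+\bar c}\Big),\qquad
\epsilon=\frac{\varepsilon_1/\tau-\bar c}{r},\qquad b=\frac{c\bar c-1}r .
$$
The matrix $\left(\begin{smallmatrix}c&b\\ r&\bar c\end{smallmatrix}\right)$ is an arbitrary element of $\mathrm{SL}(2,\mathbb Z)$ with positive lower-left entry. So the trace produces the modular double measure for each such gluing. The choice $c=\bar c=-1$ gives the gluing $\epsilon\mapsto\epsilon/(1-r\epsilon)$ of [6].

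## 4 $\mathrm W_{\varepsilon_1,\varepsilon_2}$ sphere correlators as rational torus correlators

We now set $r=1$ and look for a layer below the $\varepsilon$-deformation. Put
$$
\beta=\frac g{\varepsilon_1},\qquad \gamma(z)=\frac{\Gamma\big((z+g)/\varepsilon_1\big)}{\Gamma(z/\varepsilon_1)} .
$$
Up to a constant, the vacuum two-point function of the $\varepsilon$-Virasoro screening current is $\gamma(z)\gamma(z+\varepsilon_+)$ [1, 2].

There is an obstruction to realizing this function itself as a trace. Suppose a field obeys $e^{-\tau'\mathbf L}\mathbf O(X)e^{\tau'\mathbf L}=\mathbf O(X-\tau')$ and has a meromorphic two-point trace $F(X-X')$. Cyclicity then forces $F(z)=F(\tau'-z)$. But for $2\beta\notin\mathbb Z$, the function $\gamma(z)\gamma(z+\varepsilon_+)$ has a pole at each point $z=-g-n\varepsilon_1$ with $n\geq 0$, and no other poles. This set is invariant under no reflection $z\mapsto\tau'-z$.

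The obstruction disappears after symmetrization. Define currents
$$
\mathbf E^a(X)=\;:\!\exp\int dk\,\mathbf h^a(k)e^{-kX}\!:
$$
whose non-trivial commutators are, for $k,k'>0$,
$$
[\mathbf h^a(k),\mathbf h^b(-k')]=-\frac{1-e^{-kg}}k\Big(\delta_{ab}-\sum_{e:a\to b}e^{-km_e}\Big)\delta(k-k').\tag{4.1}
$$
Their contractions are convergent Frullani integrals. With $z=X-X'$,
$$
\mathbf E^a(X)\mathbf E^b(X')=\;:\!\mathbf E^a(X)\mathbf E^b(X')\!:\,\Big(\frac z{z+g}\Big)^{\delta_{ab}}\prod_{e:a\to b}\frac{z+m_e+g}{z+m_e}.\tag{4.2}
$$
This OPE is rational and does not involve $\varepsilon_1$. For a simply-laced quiver with Cartan matrix $C_{ab}$, continued to $m_e=-g/2$, the exchange factor is $(z-gC_{ab}/2)/(z+gC_{ab}/2)$. This is the exchange factor of the Drinfeld currents of the Yangian.

We introduce $\varepsilon_1$ as the modulus of the trace. We discretize the modes as before and use the nome $\mathfrak q=e^{-\hbar\varepsilon_1}$ in place of $\mathfrak q'$ in (2.6). For $\varepsilon_1>\sigma_1>\dots>\sigma_M$, define
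$$
C_E=\lim_{\hbar\to0}(1-\mathfrak q)^{\beta d}\,\frac{\langle\!\langle\prod_i\mathbf E^{a_i}(X_i)\rangle\!\rangle_\hbar}{\prod_i\langle\!\langle\mathbf E^{a_i}\rangle\!\rangle_\hbar},\qquad
C_S=\lim_{\hbar\to0}(1-\mathfrak q)^{\beta d}\,\langle0|\prod_i\mathbf S^{a_i}(X_i)|0\rangle .
$$
Thus $C_E$ is a torus correlator of the rational currents, and $C_S$ is the sphere correlator of $\mathrm W_{\varepsilon_1,\varepsilon_2}$. Let $\operatorname{Sym}$ denote the sum over permutations of the positions within each node.

**Theorem 3.** *Both limits exist and continue meromorphically in the positions. They satisfy*
$$
\operatorname{Sym}C_S=\prod_a[N_a]!\;I_{\mathbb C},\qquad \operatorname{Sym}C_E=\prod_aN_a!\;I_{\mathbb C},\tag{4.3}
$$
*where*
$$
I_{\mathbb C}=\frac{\prod_a\prod_{i\ne j}\gamma(X_{ai}-X_{aj})}{\prod_{e:a\to b}\prod_{i,j}\gamma(X_{ai}-X_{bj}+m_e)} .
$$
*Consequently, for any function $f$ and any integration cycle that are invariant under these permutations, and for which the integrals converge,*
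$$
\prod_aN_a!\int f\,C_S=\prod_a[N_a]!\int f\,C_E .\tag{4.4}
$$

*Proof.* Let
$$
P(z)=\exp\Big[-\sum_{n\geq1}\frac{(1-\mathfrak t^n)e^{-n\hbar z}}{n(1-\mathfrak q^n)}\Big]=\frac{(e^{-\hbar z};\mathfrak q)_\infty}{(\mathfrak te^{-\hbar z};\mathfrak q)_\infty}.
$$
The vacuum correlator follows from (2.5), and the trace from (B.2). Both are products over pairs of currents. In both, an arrow contributes $P(z+m_e)^{-1}$. A pair at the same node contributes $P(z)P(z+\varepsilon_+)$ for $\mathbf S$, and $P(z)P(\varepsilon_1-z)$ for $\mathbf E$.

In terms of the $\mathfrak q$-Gamma function,
$$
P(z)=(1-\mathfrak q)^\beta\,\frac{\Gamma_{\mathfrak q}(z/\varepsilon_1+\beta)}{\Gamma_{\mathfrak q}(z/\varepsilon_1)} .
$$
Since $\Gamma_{\mathfrak q}\to\Gamma$ as $\mathfrak q\to1^-$, both limits exist and are obtained by replacing $P$ with $\gamma$.

The reflection and recurrence formulas for $\Gamma$ give
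$$
\gamma(z+\varepsilon_+)=\gamma(-z)\,\frac{\sin\big(\pi(z-g)/\varepsilon_1\big)}{\sin(\pi z/\varepsilon_1)},\qquad
\gamma(\varepsilon_1-z)=\gamma(-z)\,\frac{z-g}{z}.
$$
Therefore
$$
C_S=I_{\mathbb C}\,H,\qquad C_E=I_{\mathbb C}\prod_a\prod_{i<j}\frac{X_{ai}-X_{aj}-g}{X_{ai}-X_{aj}},
$$
with $H$ as in (3.4) at $r=1$. The function $I_{\mathbb C}$ is symmetric, so the first identity in (4.3) follows from (3.10).

For the second, consider the antisymmetrization of $\prod_{i<j}(X_i-X_j-g)$ over $\mathfrak S_N$. It is divisible by the Vandermonde determinant and has no larger degree. Comparing top-degree terms shows that it is $N!$ times that determinant. This proves the second identity, and (4.4) follows by symmetrizing both integrands. ∎

Any further vertex operator placed to the left or right of the screening currents multiplies $C_S$ by a symmetric function. Such insertions are therefore covered by the factor $f$ in (4.4).

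## 5 Discussion and outlook

For $r=1$, Theorems 2 and 3 form a chain in which each trace adds one period:
$$
\text{rational currents}\ \xrightarrow{\ \operatorname{Tr}\,e^{-\varepsilon_1\mathbf L(0)}\ }\ \mathrm W_{\varepsilon_1,\varepsilon_2}\ \xrightarrow{\ \operatorname{Tr}\,e^{-\tau\mathbf L(0)}\ }\ \text{modular double}.
$$
The pair functions are rational, Gamma and double sine functions in turn. At each step the correlator is a symmetric gauge theory measure times an ordering factor, and symmetrization reduces the ordering factor to a factorial. The $\mathbb Z_r$ twist extends the second step to all lens spaces.

The results have the following limits.

1. We excluded self-loops, that is, adjoint hypermultiplets. A self-loop adds further rational functions of $\tilde w$ to $H$, and (3.10) no longer applies. We expect the trace to compute a line operator on one core circle in that case.

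2. Theorem 2 is proved in the range (2.2), with no holonomy for the adjoint mass and no Chern–Simons terms. For $r=1$ this range contains the $\mathcal N=4$ point $g=Q/2$ when $\tau\le\varepsilon_1$, which can be arranged by exchanging the two squashing parameters. The remaining genus one gluing, $\mathbb S^2\times\mathbb S^1$, is not covered.

3. Theorem 3 identifies the lower layer at the level of integrated correlators. It does not establish the link with massless form factors suggested in [1]. The Yangian exchange factor of (4.2) is a natural starting point for that question.

## Appendix A. Double sine functions on lens spaces

For $b_1,b_2>0$ and $0<\operatorname{Re}z<b_1+b_2$, the double sine function is
$$
S_2(z|b_1,b_2)=\exp\Big[-\,\mathrm{f.p.}\!\int_{\mathbb R}\frac{dk}k\,\frac{e^{-kz}}{(1-e^{-kb_1})(1-e^{-kb_2})}\Big].\tag{A.1}
$$
The finite part is defined by removing $|k|<\delta$, subtracting the term proportional to $1/\delta$, and letting $\delta\to0$. Equivalently, it is the mean of the two contours passing above and below the origin.

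We use the following standard facts [23, 24]. The function $S_2$ is meromorphic. Its zeros are at $-n_1b_1-n_2b_2$ and its poles at $(n_1+1)b_1+(n_2+1)b_2$, with $n_1,n_2\ge0$. It satisfies
$$
\begin{gathered}
S_2(z)S_2(b_1+b_2-z)=1,\qquad S_2(z)=2\sin(\pi z/b_1)\,S_2(z+b_2),\\
\log|S_2(\sigma+iy)|=-\frac{\pi|y|(2\sigma-b_1-b_2)}{2b_1b_2}+o(1).
\end{gathered}\tag{A.2}
$$
The last formula holds as $|y|\to\infty$, uniformly for bounded $\sigma$.

Let $\Lambda_\ell$ be the set of the $r$ pairs $0\le n_1,n_2<r$ with $\ell+n_1+cn_2\equiv0\pmod r$. Define
$$
\mathcal S(\hat z)=\prod_{(n_1,n_2)\in\Lambda_\ell}S_2(z+n_1\varepsilon_1+n_2\tau\,|\,r\varepsilon_1,r\tau).\tag{A.3}
$$
This function is holomorphic for $\operatorname{Re}z<Q$. It has no zeros with $\operatorname{Re}z\geq0$, except possibly at $z=0$. Its inverse is the lens space chiral determinant of [7], in the normalization of [8], up to a factor depending only on $\ell$. That factor cancels in $R$.

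*Integral representation.* Expanding $(1-\omega^ju)^{-1}=(1-u^r)^{-1}\sum_{n=0}^{r-1}\omega^{jn}u^n$ gives
$$
\frac1r\sum_{j\in\mathbb Z_r}\frac{\omega^{j\ell}}{(1-\omega^ju_1)(1-\omega^{cj}u_2)}=\frac{\sum_{\Lambda_\ell}u_1^{n_1}u_2^{n_2}}{(1-u_1^r)(1-u_2^r)} .
$$
Together with (A.1), this shows that for $0<\operatorname{Re}z<Q-g$,
$$
\log R(\hat z)=\frac1r\sum_{j\in\mathbb Z_r}\omega^{j\ell}\;\mathrm{f.p.}\!\int_{\mathbb R}\frac{dk}{k}\,\frac{e^{-kz}(1-e^{-kg})}{(1-\omega^je^{-k\varepsilon_1})(1-\omega^{cj}e^{-k\tau})}.\tag{A.4}
$$

*Reflection.* The map $(n_1,n_2)\mapsto(r-1-n_1,r-1-n_2)$ sends $\Lambda_\ell$ to $\Lambda_{1+c-\ell}$. By (A.2),
$$
\mathcal S(\hat z)\,\mathcal S(\hat Q-\hat z)=1,\qquad R(\hat Q-g-\hat z)=R(\hat z).\tag{A.5}
$$

*Shift.* The products for $\mathcal S(\hat z)$ and $\mathcal S(\hat z+\hat\tau)$ differ in one factor only: the term with $n_2=0$ is replaced by the term with $n_2=r$. Hence
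$$
\frac{\mathcal S(\hat z)}{\mathcal S(\hat z+\hat\tau)}=2\sin\frac{\pi(z+n_1\varepsilon_1)}{r\varepsilon_1},\qquad 0\leq n_1<r,\quad n_1\equiv-\ell \pmod r.
$$
Dividing this by the same formula at $\hat z+g$ gives
$$
\frac{R(\hat z+\hat\tau)}{R(\hat z)}=\tilde t^{1/2}\,\frac{1-\tilde w(\hat z)}{1-\tilde t\,\tilde w(\hat z)} .\tag{A.6}
$$

*Growth.* Applying the last formula of (A.2) to the $r$ factors gives, uniformly for bounded $\sigma$,
$$
\log|R(\sigma+iy,\ell)|=-\frac{\pi A}{r}|y|+o(1),\qquad|y|\to\infty .\tag{A.7}
$$

## Appendix B. The Fock space trace

We recall the computation behind the Clavelli–Shapiro formula [10], keeping track of convergence. On polynomials in one variable $p$, and for $|u|<1$,
$$
\operatorname{Tr}\big(u^{p\partial_p}e^{\alpha p}e^{\eta\partial_p}\big)=\sum_{m\ge0}u^m\sum_{k=0}^m\binom mk\frac{(\alpha\eta)^k}{k!}=\frac1{1-u}\exp\frac{\alpha\eta\,u}{1-u}.\tag{B.1}
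$$

Now let $p_{b,n}=\mathbf s^b_{-n}$ for $n>0$, and suppose that $\mathbf s^a_n$ acts as $-\frac1n\sum_bK_{ab}(n)\,\partial/\partial p_{b,n}$. The $i$-th current is then $e^{\alpha_i\cdot p}e^{\eta_i\cdot\partial}$, where
$$
\alpha_i^{b,n}=\delta_{a_ib}\,x_i^n,\qquad \eta_i^{b,n}=-\frac1nK_{a_ib}(n)\,x_i^{-n}.
$$
Normal ordering the product gives the factor $\exp\sum_{i<j}\eta_i\cdot\alpha_j$. We then apply (B.1) to each variable $p_{b,n}$, with $u=\mathfrak q'^n$. The terms with $i=j$ give the one-point functions, and the rest is
$$
\frac{\langle\!\langle\prod_i\mathbf S^{a_i}\rangle\!\rangle_\hbar}{\prod_i\langle\!\langle\mathbf S^{a_i}\rangle\!\rangle_\hbar}
=\prod_{i<j}\exp\Big[-\sum_{n\ge1}\frac{K_{a_ia_j}(n)\,(x_j/x_i)^n+K_{a_ja_i}(n)\,(\mathfrak q'x_i/x_j)^n}{n(1-\mathfrak q'^n)}\Big].\tag{B.2}
$$

Replace every $\alpha$, every $\eta$ and $\mathfrak q'$ by its modulus. The result is a series of non-negative terms which majorizes the trace, including all sums over intermediate states. The same computation sums this series. It is finite provided that the following two sequences decay exponentially in $n$:

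- $K_{a_ia_j}(n)(x_j/x_i)^n$, for $i<j$;
- $K_{a_ja_i}(n)(\mathfrak q'x_i/x_j)^n$, for $i\le j$.

For $K_{ab}(n)=K_{ab}[\chi_\hbar^n]$ this follows from (2.2) and (2.7). The majorant depends only on the $|x_i|$, so the trace commutes with the contour integrals (2.9). For the currents (4.1), with nome $\mathfrak q$, the same decay follows from $\varepsilon_1>\sigma_1>\dots>\sigma_M=0$ and $\operatorname{Re}m_e>0$.

For the screening currents, the symmetry $K_{ba}[\chi^n]=K_{ab}[\chi^{-n}]$ turns the second term of (B.2) into the terms with negative $n$. We obtain
$$
\frac{\langle\!\langle\prod_i\mathbf S^{a_i}(\hat X_i)\rangle\!\rangle_\hbar}{\prod_i\langle\!\langle\mathbf S^{a_i}\rangle\!\rangle_\hbar}
=\prod_{i<j}\exp\Big[-\sum_{n\ne0}\frac{K_{a_ia_j}[\chi_\hbar^n]\;\chi_\hbar(\hat X_i-\hat X_j)^n}{n(1-\mathfrak q'^n)}\Big].\tag{B.3}
$$
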